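\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Le}{L_\ep^{\rm ext}}
\newcommand{\Lp}{L_\ep^{\rm prop}}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Between extinction and propagation in nonlocal diffusion equations: critical states and stagnation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We describe what lies between extinction and propagation for $\partial_tu=J*u-u+f(u)$ on the line. When $u-f(u)$ is nondecreasing, we characterize by one explicit inequality the bounded symmetric decreasing kernels for which the ground state is unique whatever $f$. Every heavy-tailed kernel violates this inequality and has two ground states for some smooth bistable $f$. For the kernels that satisfy it, we also treat weak dispersal, where $u-f(u)$ folds. The ground states then form a one-parameter family, and every solution issued from a symmetric decreasing, compactly supported datum either propagates or converges to a single steady state. The threshold can open into an interval of stagnation even when small data die out and large data propagate. The main tool is a midpoint inequality for the energy under interpolation of level sets.
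\end{abstract}

\section{Introduction}

This paper deals with the large time behavior of the solutions to
\begin{equation}\label{eq}
\partial_tu=J*u-u+f(u),\qquad t>0,\ x\in\R,
\end{equation}
where the dispersal kernel $J$ is a probability density and $f$ is bistable, with zeros $0$, $\theta$ and $1$. For $0<\ep\le1-\theta$, let $u_L^\ep$ be the solution starting from $(\theta+\ep)\1_{(-L,L)}$. By comparison, there are lengths $0\le\Le\le\Lp\le+\infty$ such that $u_L^\ep\to0$ uniformly (\emph{extinction}) if $L<\Le$, $u_L^\ep\to1$ locally uniformly (\emph{propagation}) if $L>\Lp$, and neither occurs in between. Alfaro, Ducrot and Kang \cite{ADK} estimated these lengths as $\ep\to0$ and showed that the tails of $J$ dictate their size. Our aim is to describe the solutions at and between the two lengths.

\medskip

For the local equation $\partial_tu=\partial_{xx}u+f(u)$ the description is complete. The two lengths coincide and the critical solution converges to a ground state \cite{Zl,DM,Po,MZ}. This ground state is unique, whatever $f$, by a phase plane argument \cite{BL}. The steady states of \eqref{eq} solve
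\begin{equation}\label{steady}
J*U=g(U),\qquad g(s):=s-f(s).
\end{equation}
There is no phase plane in general, and two regimes must be distinguished.

When $f'<1$, so that $g$ is increasing, the sharpness of the threshold for step data was studied by Zhang, Li and Yang \cite{ZLY}. Hu \cite{Hu} recently proved convergence to a single steady state, in any dimension, assuming that $f$ is analytic or that the ground states are nondegenerate. These works leave open whether different data have the same critical limit. For $J=\frac12e^{-|x|}$ they do, because \eqref{steady} reduces to an ordinary differential equation \cite{CR,BCFF}. Other uniqueness or nondegeneracy theorems for nonlocal ground states rely on a special nonlinearity \cite{FL,FW,HM} or on total positivity \cite{AL}.

When dispersal is weak compared with reaction, $g$ is not monotone. Steady states may then be discontinuous and fronts may be pinned \cite{BFRW,CR,AFSS}. Besse, Capel, Faye and Fouilh\'e \cite{BCFF} listed the ground states for $J=\frac12e^{-|x|}$ and showed that extinction and propagation can both fail on an interval of lengths. Their computations indicate that the solution then settles on a discontinuous ground state, a behavior they call \emph{stagnation}, and that this also happens when $0<\Le$ and $\Lp<+\infty$. Convergence is a real issue in this regime, since the flow does not regularize and has continua of equilibria. It is known for very small dispersal on bounded domains \cite{HG}, and it can fail for a related nonlocal gradient flow \cite{PP}.

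We treat both regimes. The outcome is governed by the following condition on the kernel:
\begin{equation}\label{K}\tag{K}
J(0)\int_0^\infty\!\!\int_0^\infty J(x+y)p(x)p(y)\,dxdy\le\Big(\int_0^\infty Jp\Big)^2\quad\text{for all }0\le p\in L^1(0,\infty).
\end{equation}
In the first regime, \eqref{K} is necessary and sufficient for uniqueness of the ground state for all $f$. In the second, it yields the list of all ground states and the convergence of the solutions.

\medskip

The next two assumptions are in force throughout.

\begin{assumption}[Dispersal kernel]\label{ass:J}
The kernel $J$ is bounded, nonnegative, even, nonincreasing and right-continuous on $[0,\infty)$, and $\int_\R J=1$.
\end{assumption}

\begin{assumption}[Nonlinearity]\label{ass:f}
The function $f:[0,1]\to\R$ is Lipschitz continuous, $f(0)=f(1)=0$, and $f(s)\le-\mu s$ on $[0,\sigma]$ for some $\mu,\sigma>0$.
\end{assumption}

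We call $f$ \emph{bistable} if moreover $f<0$ on $(0,\theta)$, $f>0$ on $(\theta,1)$ and $\int_0^1f>0$. A \emph{ground state} is a nonzero solution $U:\R\to[0,1]$ of \eqref{steady} which is even, nonincreasing on $[0,\infty)$ and tends to $0$ at infinity. Solutions that agree almost everywhere are identified. Weak dispersal is described as in \cite{BCFF}.

\begin{assumption}[Folded case]\label{ass:fold}
The function $f$ is bistable and $C^1$, and there are $0<\alpha<\beta<1$ such that $g'>0$ on $[0,\alpha)\cup(\beta,1]$ and $g'<0$ on $(\alpha,\beta)$.
\end{assumption}

The basic example is
\begin{equation}\label{cubic}
f(s)=d^{-1}s(1-s)(s-a),\qquad 0<a<\tfrac12,
\end{equation}
where $d>0$ is the dispersal rate. Here $g$ is nondecreasing if $d\ge(1-a+a^2)/3$, and folded otherwise.

\medskip

Section \ref{s:prelim} collects preliminary facts and Section \ref{s:main} states the results. Uniqueness is proved in Section \ref{s:uniq}. Section \ref{s:dyn} gives criteria for extinction and propagation, which Section \ref{s:nonuniq} uses to prove non-uniqueness. Section \ref{s:conv} deals with convergence and stagnation.

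\section{Preliminaries}\label{s:prelim}

\subsection{Notations and basic facts}

Let $\cC$ be the set of integrable even functions $u:\R\to[0,1]$ that are nonincreasing on $[0,\infty)$, with the $L^1$ distance. We describe $u\in\cC$ by the radii of its level sets,
$$
X_u(s):=\tfrac12|\{u>s\}|,\qquad\text{so that}\qquad\|u-v\|_1=2\int_0^1|X_u-X_v|\,ds.
$$
Convergence in $\cC$ implies uniform convergence of $J*u$, and pointwise convergence at each $x\ne0$ where the limit is continuous.

Let $F$, $G$, $W$, $\Gamma$ be the primitives of $f$, $g$, $J$, $W$ that vanish at $0$. Put $B(u,v):=\int(J*u)v$ and $\pi(u):=J*u(0)$. The energy
$$
E(u):=\int_\R G(u)-\frac12B(u,u)=\frac14\iint J(x-y)(u(x)-u(y))^2\,dxdy-\int_\R F(u)
$$
is continuous on $\cC$, and $E(s\1_{(-R,R)})=-2RF(s)+o(R)$ as $R\to\infty$. With $X=X_u$, the layer cake formula gives
\begin{align}
J*u(x)&=\int_0^1\big[W(X(r)+x)+W(X(r)-x)\big]dr,\label{Jlevel}\\
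E(u)&=2\int_0^1gX\,ds-\int_0^1\!\!\int_0^1\big[\Gamma(X(s)+X(r))-\Gamma(X(s)-X(r))\big]dsdr.\label{Elevel}
\end{align}
In particular $\pi(u)=2\int_0^1W(X)\,ds$ is a concave function of $X\ge0$.

The Cauchy problem for \eqref{eq} is an ordinary differential equation in the space of bounded functions, satisfied at every $x$. Adding a large multiple of $u$ to both sides turns it into a fixed point problem for a map that preserves both the order and the class of even nonincreasing functions. Hence the comparison principle holds, and the solution operator $S_t$ maps $\cC$ into $\cC$, with $\|S_tu-S_tv\|_1\le e^{Ct}\|u-v\|_1$. Along solutions, $\frac{d}{dt}E(u)=-\|\partial_tu\|_2^2$. We write $P_t=e^{-t}\sum_{i\ge0}\frac{t^i}{i!}J^{*i}$ for the fundamental solution of $\partial_tu=J*u-u$.

As $R\to\infty$, $S_t(s_1\1_{(-R,R)})$ increases to the solution of $z'=f(z)$, $z(0)=s_1$. Therefore, if $f>0$ on $[s_1,s_2]$ and $R'>0$,
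\begin{equation}\label{plateau}
S_T(s_1\1_{(-R,R)})\ge s_2\1_{(-R',R')}\quad\text{for some }R,T>0.
\end{equation}

\subsection{Some key properties of the kernel and of ground states}

For functions on $(0,\infty)$, let $A$, $H$ and $O=A-H$ be the bilinear forms with kernels $J(x-y)$, $J(x+y)$ and
$$
O(x,y):=J(x-y)-J(x+y)\ge0.
$$
Fix $r_0>0$ such that $J(x)>J(y)$ whenever $0\le x<r_0<y$. For $x,y>0$, write $x\sim y$ if $|x-y|<r_0<x+y$. This relation is open, and $O$ is bounded below by a positive constant near each related pair. Any two points of $(0,\infty)$ are joined by a chain of related points, since $x\sim r_0$ if $x<2r_0$, and $x\sim x-r_0/2$ otherwise. For $u\in\cC$, let $\nu_u:=-du$ on $(0,\infty)$. By \eqref{Jlevel}, $J*u$ is Lipschitz continuous and
\begin{equation}\label{slope}
-(J*u)'(x)=\int_0^\infty O(x,y)\,d\nu_u(y)\quad\text{for a.e. }x>0.
\end{equation}

\begin{lemma}\label{lem:K}
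\begin{itemize}
\item[(i)] Condition \eqref{K} holds if $J(0)J(x+y)\le J(x)J(y)$ for all $x,y\ge0$, in particular if $J$ is log-concave.
\item[(ii)] Condition \eqref{K} implies
\begin{equation}\label{diag}
J(0)J(2x)\le J(x)^2\quad\text{for all }x\ge0,
\end{equation}
and \eqref{diag} implies that $J$ decays exponentially.
\item[(iii)] Under \eqref{K}, if $p_\pm\ge0$ belong to $L^2(0,\infty)$ and $\int_0^\infty Jp_+=\int_0^\infty Jp_-$, then
\begin{equation}\label{key}
H(p_+,p_+)+H(p_-,p_-)\le2A(p_+,p_-).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) is clear. To get \eqref{diag}, let $p$ concentrate at $x$ from the right. Iterating \eqref{diag} gives $J(2^nx)/J(0)\le(J(x)/J(0))^{2^n}$, whence the decay. In (iii), let $M$ be the common value of the integrals. By \eqref{K} and monotone convergence, $J(0)H(p_\pm,p_\pm)\le M^2$. Since $J$ is nonincreasing, $J(0)J(x-y)\ge J(x)J(y)$ for $x,y>0$, so $J(0)A(p_+,p_-)\ge M^2$.
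\end{proof}

For a ground state we always take $U(0)=U(0^+)$.

\begin{lemma}\label{lem:gs}
Let $U$ be a ground state and $w=J*U$. Then $U\in\cC$, $U$ is strictly decreasing on $(0,\infty)$, and $-w'$ is bounded below by a positive constant on each compact subset of $(0,\infty)$. If $g$ is nondecreasing, then $g(s)=w(X_U(s))$ for $0<s<U(0)$, and $F(U(0))>0$.
\end{lemma}

\begin{proof}
We have $(1+\mu)U\le J*U+C\1_{(-R,R)}$ for some $R$, and iteration gives $U\in L^1$. Let $y$ belong to the support of $\nu_U$ and $x\sim y$. By \eqref{slope}, $-w'\ge c>0$ near $x$. Since $w=g(U)$, the point $x$ is in the support of $\nu_U$ too. This support is thus all of $(0,\infty)$, and the first claims follow.

Let $X=X_U$. The level $s$ lies between the one-sided limits of $U$ at $X(s)$, and $g$ takes the value $w(X(s))$ at both. So $g(s)=w(X(s))$ if $g$ is nondecreasing. Integrating \eqref{Jlevel}, and using that $W$ is odd, $W\le\frac12$ and $W(0)=0$, we get
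$$
\int_0^{U(0)}g=\iint_{(0,U(0))^2}W(X(s)+X(r))\,dsdr<\frac{U(0)^2}2.\qedhere
$$
\end{proof}

\section{Main results}\label{s:main}

\subsection{Uniqueness and non-uniqueness results}

\begin{theorem}[Characterization of uniqueness]\label{th:char}
The following are equivalent.
\begin{itemize}
\item[(i)] The kernel satisfies \eqref{K}.
\item[(ii)] For every $f$ such that $g$ is nondecreasing, there is at most one ground state.
\item[(iii)] For every $f\in C^\infty$ with $f'<1$, there is at most one ground state.
\end{itemize}
\end{theorem}

For heavy tails, uniqueness already fails in the bistable class.

\begin{theorem}[Heavy tails]\label{th:heavy}
Assume that \eqref{diag} fails, as it does whenever $J$ has no finite exponential moment. Then there is a bistable $f\in C^\infty$ with $f'<1$ for which \eqref{eq} has two ground states with different energies.
\end{theorem}

\begin{proposition}[Nondegeneracy]\label{prop:nd}
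Assume \eqref{K}, $f\in C^1$ and $f'<1$, and let $U$ be a ground state. The operator $\phi\mapsto J*\phi-\phi+f'(U)\phi$ on $L^2(\R)$ has kernel $\R U'$. Its positive spectrum consists of one simple eigenvalue.
\end{proposition}

\subsection{Convergence and stagnation results}

In the folded case, set $k_-:=g(\beta)$ and $k_+:=g(\alpha)$. Let $h_-$ and $h_+$ be the inverses of $g$ on $[0,\alpha]$ and on $[\beta,1]$. We call a level $k$ \emph{admissible} if $k\in[k_-,k_+]\cap(0,1)$. As in \cite{BFRW}, the \emph{truncation} $g_k$ is equal to $k$ on $[h_-(k),h_+(k)]$ and to $g$ elsewhere. It is nondecreasing. Set
$$
\cK:=\Big\{k\text{ admissible}:\ \int_0^1(s-g_k(s))\,ds>0\Big\}.
$$

\begin{theorem}[Ground states in the folded case]\label{th:list}
Let \eqref{K} and Assumption \ref{ass:fold} hold. Then $\cK$ is a nonempty interval. For each $k\in\cK$, the equation $J*U=g_k(U)$ has exactly one ground state $U_k$, and these are all the ground states of \eqref{eq}. Let $\ell(k):=\frac12|\{U_k\ge\beta\}|$. If $\ell(k)>0$, then $U_k$ jumps between $h_+(k)$ and $h_-(k)$ at $\pm\ell(k)$ and is continuous elsewhere. If $\ell(k)=0$, then $U_k$ is continuous and $U_{k'}=U_k$ for all $k'\ge k$ in $\cK$.
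\end{theorem}

\begin{theorem}[Convergence]\label{th:conv}
Assume \eqref{K}. Let $f$ be bistable, with $g$ nondecreasing or folded. For every compactly supported $u_0\in\cC$, either the solution propagates, or it converges in $L^1(\R)$, as $t\to\infty$, to $0$ or to a single ground state.
\end{theorem}

\begin{theorem}[The threshold]\label{th:thr}
Let $f$ be bistable, with $g$ nondecreasing or folded, and let $0<\ep\le1-\theta$.
\begin{itemize}
\item[(i)] For every kernel, $\Le<\infty$. Moreover $\Lp<\infty$ if and only if $g$ is nondecreasing or $k_+\in\cK$.
\item[(ii)] Assume \eqref{K} and that $g$ is nondecreasing. Then $0<\Le=\Lp$, and the critical solution converges to the unique ground state, which does not depend on $\ep$.
\item[(iii)] Assume \eqref{K} and that $g$ is folded. For $\Le<L<\Lp$, the solution $u_L^\ep$ converges to a discontinuous ground state $U_{k(L)}$. For two such lengths $L<L'$,
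$$
k(L)<k(L')\quad\text{and}\quad\ell(k(L'))-\ell(k(L))\ge L'-L.
$$
In particular $\Le=\Lp$ if $\ell$ is nonincreasing on $\cK$.
\end{itemize}
\end{theorem}

Both alternatives in (iii) occur for the cubic \eqref{cubic}. Following \cite{BCFF}, set
$$
d_{\rm ext}:=\frac{(1-a)^2}4,\qquad d_{\rm pin}:=\frac{1-a+a^2-\sqrt{1-2a}}3,\qquad d_0:=\max(d_{\rm ext},d_{\rm pin}).
$$

\begin{corollary}[Cubic nonlinearity]\label{cor:cubic}
Let $f$ be given by \eqref{cubic} and let $\theta+\ep=1$.
\begin{itemize}
\item[(i)] For every kernel and every $a\in(0,\frac12)$, there is $d_1>d_0$ such that $0<\Le<\Lp<\infty$ for all $d\in(d_0,d_1)$.
\item[(ii)] If $J=\frac12e^{-|x|}$ and $a$ is small, then $\Le=\Lp$ for all $d$ in a neighborhood of $\frac14$.
\end{itemize}
\end{corollary}

\subsection{Comments on the above results}

The tails of $J$, which fix the size of the thresholds in \cite{ADK}, also decide whether the critical state is always unique. Among the kernels $ce^{-|x|^\rho}$, uniqueness for all $f$ holds exactly when $\rho\ge1$. It fails for the algebraic, lognormal and Weibull tails considered in \cite{ADK}. Light tails do not suffice, since a mixture of two different exponential kernels violates \eqref{diag}. Theorem \ref{th:heavy} also applies to the kernel of $(1+(-\Delta)^s)^{-1}$ for $\frac12<s<1$. Setting $w=J*U$, we obtain a smooth bistable $\tilde f$ for which $(-\Delta)^sw=\tilde f(w)$ has two even positive decaying solutions on the line, in contrast with \cite{FL}.

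For $f\in C^2$ with $f'<1$ and smooth kernels satisfying \eqref{K}, Proposition \ref{prop:nd} verifies the nondegeneracy hypothesis of \cite{Hu}. The critical limits found there for non-symmetric data on the line are thus translates of one profile.

For the cubic and any kernel satisfying \eqref{K}, Theorem \ref{th:conv} covers every dispersal rate $d>0$, and it proves the stagnation observed in \cite{BCFF}. The numerics of \cite{BCFF} also suggest that, for $d>d_0$, the threshold is sharp exactly when $d\ge\frac14$. Corollary \ref{cor:cubic} confirms the loss of sharpness and shows that $\frac14$ is not the exact boundary. We do not compute this boundary. We also leave open the convergence in the folded case for non-symmetric data, or for kernels violating \eqref{K}.

\section{Uniqueness criterion}\label{s:uniq}

In this section we assume \eqref{K}, and in the first subsection $g$ is nondecreasing. The energy of monotone fronts is convex under interpolation of level sets, a fact used in \cite{AB,CCELM} and related to McCann's displacement convexity \cite{Mc}. A ground state is a saddle point, so no such convexity can hold here. It does hold, however, between profiles with the same value of $\pi$.

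\subsection{The midpoint inequality and uniqueness}

For $u,v\in\cC$, let $m(u,v)\in\cC$ be the function with radii $(X_u+X_v)/2$.

\begin{lemma}[Midpoint inequality]\label{lem:mid}
If $\pi(u)=\pi(v)$, then $m=m(u,v)$ satisfies
$$
\pi(m)\ge\pi(u)\quad\text{and}\quad2E(m)\le E(u)+E(v).
$$
The second inequality is strict if $u\ne v$ and both are strictly decreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
The first inequality is the concavity of $\pi$. Let $z=\max(u,v)$ on $(0,\infty)$ and $z=\min(u,v)$ on $(-\infty,0)$. Then $2\int G(z)=\int G(u)+\int G(v)$. Put $\phi=z-u$ and $\check\phi(x)=\phi(-x)$, so that $v=u+\phi+\check\phi$. As $J*u$ is even,
$$
E(u)+E(v)-2E(z)=-B(\phi,\check\phi)=2A(p_+,p_-)-H(p_+,p_+)-H(p_-,p_-),
$$
where $p_\pm=(v-u)_\pm$ on $(0,\infty)$. This is nonnegative by \eqref{key}, because $\pi(u)=\pi(v)$.

It remains to compare $z$ with $m$. The level sets of $z$ are nested intervals, with half-lengths $a_s=\frac12(X_u+X_v)(s)$ and centers $c_s=\frac12|X_u-X_v|(s)$. Those of $m$ are the same intervals, centered at $0$. So $\int G(z)=\int G(m)$. Let $\Theta(a,b,\delta)=\int_{-a}^a\int_{\delta-b}^{\delta+b}J(x-y)\,dydx$. For $a\ge b>0$ and $|\delta|\le a-b$, differentiation in $\delta$ gives
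$$
\Theta(a,b,0)-\Theta(a,b,\delta)=\int_0^{|\delta|}\!\!\int_{-\tau}^{\tau}O(a+t,b)\,dtd\tau\ge0,
$$
with strict inequality if $\delta\ne0$ and $a\sim b$. Integrating over pairs of levels, we obtain $B(m,m)\ge B(z,z)$, that is $E(m)\le E(z)$.

If $u$ and $v$ are strictly decreasing, then $a_s$ and $c_s$ are continuous and $a_s$ takes all positive values. Equality forces $c_s=c_r$ whenever $a_s\sim a_r$. Then $c_s$ is locally constant, hence constant, on the interval $\{a_s>0\}$. Since $c_s\le a_s$, this constant is $0$, and $u=v$.
\end{proof}

Given a ground state $U$, we shrink it or stretch it by setting
$$
U^t(x):=U\big((|x|+t)_+\big)\quad\text{for }t\in\R,\qquad U^\infty:=0.
$$

\begin{lemma}\label{lem:stretch}
We have $E(U^t)<E(U)$ for $t\ne0$, and $E(U^t)\to-\infty$ as $t\to-\infty$. For $t<0$, $J*U^t\ge g(U^t)$.
\end{lemma}

\begin{proof}
Let $X=X_U$. The radii of $U^t$ are $(X-t)_+$ for $s<U(0)$. By \eqref{Jlevel} and \eqref{Elevel}, $t\mapsto E(U^t)$ is Lipschitz continuous and, for a.e.\ $t$,
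$$
\frac{d}{dt}E(U^t)=-2\int_{\{X>t_+\}}\big[g(s)-J*U^t(X(s)-t)\big]ds.
$$
Recall that $g(s)=J*U(X(s))$. For $t>0$ the bracket equals
$$
\int J(X(s)-t-y)\big[U(y+t)-U(|y|+t)\big]dy.
$$
It is nonnegative, and positive when $X(s)-t$ is small. So the derivative is negative. For $t<0$, \eqref{Jlevel} shows that the derivative equals
$$
2\iint_{(0,U(0))^2}\big[W(X(s)+X(r)+2|t|)-W(X(s)+X(r))\big]dsdr,
$$
which is positive and nondecreasing in $|t|$. Last, for $t<0$, $U^t$ lies above all translates of $U$ by at most $|t|$, and it touches one of them at each point. This gives the last claim.
\end{proof}

The map $t\mapsto\pi(U^t)$ is a decreasing homeomorphism from $[0,\infty]$ onto $[0,\pi(U)]$. For $u\in\cC$ with $\pi(u)\le\pi(U)$, let $\hat u$ be the function $U^t$, $t\ge0$, such that $\pi(\hat u)=\pi(u)$, and set
$$
\cT u:=m(u,\hat u).
$$
The map $\cT$ is continuous and $\cT0=0$. By the last two lemmas,
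\begin{equation}\label{T}
\pi(\cT u)\ge\pi(u),\qquad E(\cT u)-E(U)\le\tfrac12\big(E(u)-E(U)\big).
\end{equation}

\begin{proposition}[Every ground state is a barrier]\label{prop:barrier}
On every continuous path in $\cC$ from $0$ to the set $\{\pi\ge\pi(U)\}$, the maximum of $E$ is at least $E(U)$.
\end{proposition}

\begin{proof}
Suppose that $E\le E(U)-\Delta$ on such a path, with $\Delta>0$. Let $\gamma_0$ be this path, stopped when $\pi$ first equals $\pi(U)$. Inductively, let $\gamma_{n+1}$ be the path $\cT\gamma_n$, stopped in the same way. By \eqref{T} this is possible, and the endpoint $u_n$ of $\gamma_n$ satisfies
\begin{equation}\label{gain}
\pi(u_n)=\pi(U),\qquad E(u_n)\le E(U)-2^{-n}\Delta.
\end{equation}
Let $X=X_U$. By construction there are a point $z$ of $\gamma_0$ and $t_1,\dots,t_n\in[0,\infty]$ such that
$$
X_{u_n}-X=2^{-n}(X_z-X)-\sum_{j=1}^n2^{-j}\min(X,t_j).
$$
Since $W$ is concave on $[0,\infty)$, we have $0=\pi(u_n)-\pi(U)\le2\int_0^1J(X)(X_{u_n}-X)\,ds$. As $\gamma_0$ is bounded in $L^1$, it follows that
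$$
\sum_{j=1}^n2^{-j}\int_0^1J(X)\min(X,t_j)\,ds\le C2^{-n}.
$$
For every $t\in[0,\infty]$,
$$
\int_0^1J(X)\min(X,t)\,ds\ge c\min(t,1),\qquad\int_0^1\min(X,t)\,ds\le C\min(t,1),
$$
where $c=\int_0^1J(X)\min(X,1)\,ds>0$. Hence $\|u_n-U\|_1\le C2^{-n}$. Now $G$ is convex and $g(U)=J*U$, so
$$
E(u_n)-E(U)\ge-\tfrac12B(u_n-U,u_n-U)\ge-\tfrac12J(0)\|u_n-U\|_1^2\ge-C4^{-n}.
$$
This contradicts \eqref{gain} for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:char}, (i)$\Rightarrow$(ii)]
Let $U\ne V$ be ground states with $E(V)\le E(U)$. We build a path by following $V^t$ from $t=\infty$ down to $t=-\tau$, and then $\max(V^{-\tau},\lambda U)$ for $0\le\lambda\le1$. On the second piece, $E\le E(V^{-\tau})+\int G(U)$. By Lemma \ref{lem:stretch}, if $\tau$ is large, then $E<E(V)$ on the whole path except at the point $V$.

Stop this path when $\pi$ first equals $\pi(U)$, and apply $\cT$. At each point $z$,
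$$
2E(\cT z)\le E(z)+E(\hat z)\le2E(U).
$$
The second inequality is strict unless $z=V$ and $\hat z=U$, and in that case the first one is strict by Lemma \ref{lem:mid}. So the maximum of $E$ on the new path is less than $E(U)$. This contradicts Proposition \ref{prop:barrier}.
\end{proof}

\subsection{The linearized problem}

Let $f\in C^1$ and let $U$ be a ground state. Put $q=g'(U)$ and
$$
Q(\phi):=B(\phi,\phi)-\int_\R q\phi^2.
$$
We assume that $\inf q>0$, and that $U$ is continuous except for possible jumps of size $j\ge0$ at two points $\pm\ell$. On $(0,\infty)$ we then have $\nu_U=\psi\,dy+j\delta_\ell$, where $\psi=-(J*U)'/q>0$. For $\phi=\chi\psi\in L^2(0,\infty)$, \eqref{slope} gives
\begin{equation}\label{schur}
\begin{split}
\int_0^\infty q\phi^2-O(\phi,\phi)={}&\frac12\iint O(x,y)\psi(x)\psi(y)\big(\chi(x)-\chi(y)\big)^2dxdy\\
&+j\int_0^\infty O(x,\ell)\psi\chi^2\,dx.
\end{split}
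\end{equation}
This is nonnegative. It vanishes only if $\chi$ is constant, and the constant must be $0$ if $j>0$. If $\phi\in L^2(\R)$ is odd, then $-\frac12Q(\phi)$ is the left side of \eqref{schur}. If $\phi$ is even and $\int J\phi=0$, then \eqref{key} with $p_\pm=\phi_\pm$ gives
\begin{equation}\label{even}
\tfrac12Q(\phi)=(A+H)(\phi,\phi)-\int_0^\infty q\phi^2\le O(|\phi|,|\phi|)-\int_0^\infty q\phi^2\le0.
\end{equation}

Take $R$ such that $q\ge1+\mu/2$ outside $(-R,R)$, and let $\phi^o=\phi\1_{|x|>R}$. The form $\int q\phi^2-B(\phi^o,\phi^o)$ is coercive. It differs from $-Q$ by a weakly continuous form, because $\1_{(-R,R)}J*$ is a Hilbert--Schmidt operator. So the essential spectrum of $Q$ is contained in $(-\infty,0)$. Since \eqref{even} is strict for $\phi\neq0$ when $j>0$, we obtain the following.

\begin{lemma}\label{lem:gap}
If $j>0$, there is $c>0$ such that $Q(\phi)\le-c\|\phi\|_2^2$ for all even $\phi$ with $\int J\phi=0$.
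\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:nd}]
Here $j=0$. We have shown that $Q\le0$ on the hyperplane $\int J\phi=0$, while $Q(|U'|)=4H(\psi,\psi)>0$. So there is exactly one positive eigenvalue, and it is simple. By \eqref{schur}, the odd part of the kernel is $\R U'$.

Let $\phi$ be an even element of the kernel. Choose $t$ with $\int J(\phi+t|U'|)=0$. Then $t^2Q(|U'|)=Q(\phi+t|U'|)\le0$, so $t=0$ and equality holds in \eqref{even}. Hence $|\phi|$ is a multiple of $\psi$. Since $\phi=J*\phi/q$ is continuous, it has a constant sign, and $\int J\phi=0$ gives $\phi=0$.
\end{proof}

\section{Extinction and propagation criteria}\label{s:dyn}

Neither \eqref{K} nor the monotonicity of $g$ is assumed here. The use of the energy follows \cite{MZ}. We say that a solution in $\cC$ is \emph{confined} if $u(t,R)\le s_1$ for all large $t$, for some $R$ and some $s_1$ such that $F<0$ on $(0,s_1]$.

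\begin{lemma}[Confined solutions]\label{lem:conf}
A confined solution is relatively compact in $\cC$. Its $\omega$-limit set is compact and connected. Each element of this set is $0$ or a ground state, and has energy at most $E(u_0)$.
\end{lemma}

\begin{proof}
We have $F(s)\le-cs^2$ on $[0,s_1]$, so $E(u_0)\ge E(u(t))\ge c\|u(t)\|_2^2-C$. By monotonicity in $x$, there is $R_1$ such that $u(t,x)\le\sigma$ for $|x|\ge R_1$ and all $t$. Thus $\partial_tu\le J*u-(1+\mu)u+C\1_{(-R_1,R_1)}$, and
$$
u(t)\le e^{-\mu t}P_t*u_0+C\int_0^\infty e^{-\mu\tau}P_\tau*\1_{(-R_1,R_1)}\,d\tau.
$$
The first term tends to $0$ in $L^1$ and the second is integrable. Helly's theorem gives compactness, and LaSalle's principle gives the rest.
\end{proof}

Let $\cE$ be the set of data in $\cC$ that lead to extinction.

\begin{lemma}[The boundary of extinction]\label{lem:edge}
Assume that $g>0$ on $(0,1]$, and that there is $s_*\in(0,1)$ with
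\begin{equation}\label{BL}
F<0\text{ on }(0,s_*),\qquad F(s_*)=0,\qquad f(s_*)>0.
\end{equation}
Then $\cE$ is open and contains $0$. The solutions starting on $\partial\cE$ are confined, and their limit points are ground states. In particular a ground state exists.
\end{lemma}

\begin{proof}
If $\|u_0\|_1$ is small, then $J*u$ is uniformly small on a long time interval. From $\partial_tu=J*u-g(u)$ we get $u(T)\le\sigma$ for some $T$, after which $u$ decays exponentially in $L^1\cap L^\infty$. So $\cE$ contains a neighborhood of $0$ and is open, and $E\ge0$ on $\cE$.

Choose $s_1<s_*<s_2$ with $f>0$ on $[s_1,s_2]$. For large $R'$, $s_2\1_{(-R',R')}$ has negative energy, so it is not in $\cE$. By \eqref{plateau} there is $R$ such that $u(t,R)<s_1$ for all $t$ whenever $u_0\in\cE$. By continuity, solutions starting on $\partial\cE$ are confined. They stay outside $\cE$, so $0$ is not a limit point. Finally $\partial\cE\neq\emptyset$ because $\cC$ is convex.
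\end{proof}

Condition \eqref{BL} holds if $f$ is bistable. The next lemma uses an energy construction as in \cite{BR}, and needs no moment of $J$.

\begin{lemma}[Propagation]\label{lem:prop}
Let $f$ be bistable. Assume that there is a nondecreasing Lipschitz function $\bar g\ge g$ with $\bar g(0)=0$, $\bar g(1)=1$ and $\int_0^1(s-\bar g)\,ds>0$. For each $s_1>\theta$ there is $R$ such that every solution in $\cC$ with $u(t_0,R)\ge s_1$ for some $t_0$ propagates. Consequently the set of propagating data is open, and all other solutions in $\cC$ are confined.
\end{lemma}

\begin{proof}
Let $g^\delta(s)=\bar g(s)+\delta s$, with $\delta>0$ so small that $\int_0^1(s-g^{2\delta})\,ds>0$. Take $\rho$ so large that $\1_{[-\rho,\rho]}$ has negative energy for $g^{2\delta}$. Solve $\partial_tv=J*v-g^{2\delta}(v)$ on $[-\rho,\rho]$, with $v=0$ outside and initial value $1$. The solution and its energy decrease. The limit $\underline u$ satisfies $J*\underline u=g^{2\delta}(\underline u)$ on $[-\rho,\rho]$, so it is continuous and less than $1$ there. Its energy is negative, so $\max\underline u>\theta$.

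The solution $z$ of $\partial_tz=J*z-g^\delta(z)$ on $\R$ starting from $\underline u$ increases to a steady state $V\ge\underline u$, which is continuous and positive. No translate $v$ of $\underline u$ can touch $V$ from below, since at a contact point we would have
$$
g^\delta(V)=J*V\ge J*v=g^{2\delta}(v)>g^\delta(V).
$$
Sliding $\underline u$ along the line gives $V\ge\max\underline u>\theta$ everywhere. Now $z$ is a sub-solution of \eqref{eq}. So if $u\ge\underline u$ at some time, then $\liminf_{t\to\infty}u(t,x)\ge\max\underline u$ for all $x$, and \eqref{plateau} shows that $u$ propagates. Again by \eqref{plateau}, this applies as soon as $u(t_0,R)\ge s_1$ with $R$ large. For the last claim, take $s_1\in(\theta,s_*)$.
\end{proof}

\begin{lemma}[Wide barriers]\label{lem:wide}
\begin{itemize}
\item[(i)] Let $f_n$ satisfy Assumption \ref{ass:f} with the same $\sigma$, with $g_n$ nondecreasing, and let $U_n$ be a ground state for $f_n$. If $f_n\to f_\infty$ uniformly and $F_\infty<0$ on $(0,1)$, then $U_n\to1$ locally uniformly.
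\item[(ii)] For each $L>0$ there is $\eta>0$, depending only on $J$, $L$ and a bound for the Lipschitz constant of $f$, with the following property. If $U$ is a steady state with $U\ge(1-\eta)\1_{(-L-1,L+1)}$, then $S_t\1_{(-L,L)}\le U$ for $t\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $F_n(U_n(0))>0$, we have $U_n(0)>\sigma$ and then $U_n(0)\to1$. Let $J>0$ on $(-r,r)$. If $U_n(x)\to1$ at some $x\ge0$, then $J*U_n(x)=g_n(U_n(x))\to1$. Hence $U_n\to1$ on $[0,x+r)$, and we iterate.

(ii) Let $D=\{L<|x|<L+1\}$ and $\eta\le\frac12$. The difference $U-S_t\1_{(-L,L)}$ solves a linear equation whose zero order coefficient is bounded by the Lipschitz constant $\Lambda$ of $f$. Therefore
$$
U-S_1\1_{(-L,L)}\ge\tfrac12e^{-\Lambda}P_1*\1_D-\eta e^{\Lambda}P_1*\1_{(-L,L)}.
$$
The absolutely continuous part of $P_1$ is even, positive and nonincreasing on $(0,\infty)$. So $P_1*\1_{(-L,L)}\le2L\,P_1*\1_D$ for $|x|\ge L+1$, while $P_1*\1_D\ge c>0$ for $|x|\le L+1$. It suffices to take $\eta$ small.
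\end{proof}

\section{Non-uniqueness criterion}\label{s:nonuniq}

Assume that \eqref{K} fails. We prescribe a profile $U$, define $f$ so that $U$ is a ground state with two unstable even directions, and then find another ground state of lower energy.

\begin{proof}[Proof of Theorem \ref{th:char}, (iii)$\Rightarrow$(i)]
\emph{Step 1: the nonlinearity.} The values of $p$ where $J=0$ play no role in \eqref{K}. By density, \eqref{K} fails for a smooth probability density $p$ whose support has convex hull $[x_1,x_2]$, with $x_1>0$ and $x_2$ interior to $\{J>0\}$. Let $p_\delta$ be a smooth probability density supported in $[\delta,2\delta]$, where $2\delta<x_1$. For $b\in[1,2]$ and $0<\lambda\le\frac12$, set
$$
m_1(x)=\int_{|x|}^\infty p,\qquad m_2(x)=\int_{|x|}^\infty p_\delta,\qquad m=m_1+bm_2,
$$
and
$$
U=\sum_{i\ge0}\lambda^iJ^{*i}*m,\qquad w=J*U.
$$
We shall choose $\delta$ small, then $\lambda$ small, then $b$. As $\lambda\to0$, $U\to m$ uniformly and $U'\to m'$ in $L^1$.

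The functions $U$ and $w$ are smooth and $U=\lambda w+m$. The support argument of Lemma \ref{lem:gs} gives $w'<0$, hence $U'<0$, on $(0,\infty)$. Define $g$ by $g(U(x))=w(x)$. Then $g(s)=s/\lambda$ near $0$, and $g(s)=(s-1-b)/\lambda$ near $U(0)$. We keep the latter formula up to $M=(1+b)/(1-\lambda)$, where $g(M)=M$. Thus $g$ is smooth with $g'>0$, and $U$ is a ground state for $f(s)=s-g(s)$. We work on $[0,M]$; dividing $u$ by $M$ restores Assumption \ref{ass:f}.

We have
$$
f(U(x))=m(x)-(1-\lambda)w(x).
$$
Since $\pi(m_1)=2\int Wp<1$, we have $w<1$ for small $\delta$ and $\lambda$. Hence $f(U(x))>0$ for $0\le x\le x_1$. In particular $U(0)<M$, and $f>0$ on $[U(0),M)$. Fix $x_3\in(x_1,x_2)$ with $m_1(x_3)<\frac12J*m_1(x_2)$. Then $f(U(x))<0$ for $x\ge x_3$.

\emph{Step 2: condition \eqref{BL}.} Let $\Phi(x,b)=F(U(x))=-\int_x^\infty(U-w)U'\,dy$. As $\lambda\to0$,
$$
\partial_b\Phi(x,b)\to-\int_x^\infty(J*m_2)\,p\,dy<0\quad\text{uniformly on }[x_1,x_3]\times[1,2].
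$$
For small $\lambda$, the zeros of $\Phi$ in this rectangle thus lie locally on smooth graphs $b=b(x)$. By Sard's theorem we can choose $b$ so that $\Phi$ and $\partial_x\Phi=f(U)U'$ have no common zero in $[x_1,x_3]$. Then $F$ and $f$ have no common zero in $(0,U(0)]$. Since $F(U(0))>0$ by Lemma \ref{lem:gs}, the first positive zero of $F$ satisfies \eqref{BL}.

\emph{Step 3: two unstable directions.} Let $\phi$ be the even extension of $a_1p+a_2p_\delta$. On $(0,\infty)$ we have $g'(U)=w'/U'$ and $|U'|\ge p+p_\delta$. By \eqref{slope},
$$
\tfrac12Q(\phi)\ge(A+H)(\phi,\phi)-O\big(a_1^2p+a_2^2p_\delta,\,|U'|\big).
$$
As $\lambda\to0$ and then $\delta\to0$, the right side tends, uniformly in $b$, to
$$
2\Big(a_1^2H(p,p)+2a_1a_2\int_0^\infty Jp+a_2^2J(0)\Big).
$$
This form is positive definite, precisely because $p$ violates \eqref{K}. So $Q$ is positive definite on the plane of these functions $\phi$.

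\emph{Step 4: a second ground state.} For $0\le\tau\le1$, let
$$
u_\tau(x)=U(x)+\eta\big[(2\tau-1)p(|x|)+\tau(1-\tau)p_\delta(|x|)\big].
$$
For small $\eta>0$, these functions are even and nonincreasing on $[0,\infty)$, with values in $[0,M]$. By Step 3 and Taylor's formula, $E(u_\tau)<E(U)$ for all $\tau$. Since $u_1\ge U$, we have $u_1\notin\cE$. If $u_0\notin\cE$, the solution starting from $u_0\le U$ is confined and stays away from $0$. If $u_0\in\cE$, some $u_\tau$ lies on $\partial\cE$. In both cases, Lemmas \ref{lem:conf} and \ref{lem:edge} give a ground state with energy less than $E(U)$.
\end{proof}

The implication (ii)$\Rightarrow$(iii) is trivial, so Theorem \ref{th:char} is proved.

\begin{proof}[Proof of Theorem \ref{th:heavy}]
Let $J(0)J(2x_1)>J(x_1)^2$, so that $x_1>0$ and $J(2x_1)>0$. In the proof above take $p(x)=\varepsilon^{-1}\rho((x-x_1)/\varepsilon)$, where $\rho$ is a smooth probability density, positive on $(0,1)$ and zero elsewhere. For small $\varepsilon$, $p$ violates \eqref{K}. It remains to see that $f$ is bistable.

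On $[x_1,x_2]=[x_1,x_1+\varepsilon]$ we have $c\le(1-\lambda)w\le1-c$ and $|w'|\le C$, with constants independent of the small parameters. At a zero of $m-(1-\lambda)w$ in this interval, $m\in[c,1-c]$, so $m'\le-c'/\varepsilon$. For small $\varepsilon$ the derivative is thus negative at every zero, and the zero is unique. Hence $f$ changes sign exactly once in $(0,M)$, and $F(M)>F(U(0))>0$.
\end{proof}

\section{Convergence and stagnation}\label{s:conv}

\subsection{Ground states and confinement}

Let $g$ be folded. For admissible $k$, the function $f_k(s)=s-g_k(s)$ agrees with $f$ outside $[h_-(k),h_+(k)]$ and is increasing on this interval. So it is negative and then positive on $(0,1)$. Its integral $F_k(1)$ is continuous and decreasing in $k$. If $k_->0$, then $g_{k_-}\le g$ and $F_{k_-}(1)>0$. If $k_-\le0$, then $f_k$ tends to a positive function on $(0,1)$ as $k\to0$. So $\cK$ is a nonempty interval. If $k_+\ge1$, then $f_k$ tends to a negative function on $(0,1)$ as $k\to1$. Hence, whenever $k_+\notin\cK$, the level $k^*=\sup\cK$ is admissible and $F_{k^*}(1)=0$.

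By Lemmas \ref{lem:gs} and \ref{lem:edge}, $g_k$ has a ground state $U$ if and only if $k\in\cK$. As $J*U$ is strictly decreasing, $U$ almost never takes values in $(h_-(k),h_+(k))$. So $U$ is also a ground state for $g$.

\begin{proof}[Proof of Theorem \ref{th:list}]
Let $V$ be a ground state for $g$, and $w=J*V$. Both $V$ and $g(V)$ are strictly decreasing, so $V$ almost never takes values in $(\alpha,\beta)$. Define
$$
\ell(V):=\tfrac12|\{V\ge\beta\}|,\qquad\kappa(V):=w(\ell(V))\in(0,1).
$$
Then $V=h_+(w)$ for $|x|<\ell(V)$, and $V=h_-(w)$ for $|x|>\ell(V)$. If $\ell(V)>0$, then $\kappa(V)$ is admissible and $V$ is a ground state for $g_{\kappa(V)}$. If $\ell(V)=0$, then $V$ is a ground state for $g_k$ for every admissible $k\ge\kappa(V)$, and such levels exist. Together with the discussion above and Theorem \ref{th:char} applied to $g_k$, this gives all the claims.
\end{proof}

Set $\ell(0)=\kappa(0)=0$. On the set formed by $0$ and the ground states, $\ell$ is continuous for the $L^1$ distance, since the values in $(\alpha,\beta)$ are omitted. So $\kappa$ is continuous too. Under \eqref{K}, $\kappa$ is injective, and $\ell$ vanishes at two points at most.

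\begin{proof}[Proof of Theorem \ref{th:thr}(i)]
By \eqref{plateau}, for large $L$ the solution eventually lies above a step of negative energy. So $\Le<\infty$. If $g$ is nondecreasing, or if $k_+\in\cK$, Lemma \ref{lem:prop} applies with $\bar g=g$ or $\bar g=g_{k_+}$. Otherwise, by Lemma \ref{lem:wide}(i), the ground states of $g_k$ tend to $1$ locally uniformly as $k\uparrow k^*$. By Lemma \ref{lem:wide}(ii), every solution with compactly supported datum then lies below a ground state for $t\ge1$.
\end{proof}

This proof also shows that, in all cases, a solution with compactly supported datum in $\cC$ either propagates or is confined.

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{th:conv}]
Let $u$ be confined, $w=J*u$, and let $\omega$ be the $\omega$-limit set. If $g$ is nondecreasing, $\omega$ is connected and has at most two points, so we are done.

Let $g$ be folded and suppose that $\omega$ is not a point. Then $\kappa$ is a homeomorphism from $\omega$ onto an interval $[k_1,k_2]$ with $k_1<k_2$, which is contained in $[k_-,k_+]$. Let $V_k$ be the point of $\omega$ with $\kappa(V_k)=k$. We shall see that all $V_k$ jump at the same place and are locally ordered. Moving up this family then forces the interface of $u$ beyond that place, and this prevents $u$ from coming back down.

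\emph{Step 1: the jump does not move.} Extend $\kappa$ continuously from $\omega$ to $\cC$ and put $\kappa(t)=\kappa(u(t))$. A \emph{passage} from $k$ to $k'$ is a time interval $[s,T]$ on which $\kappa(t)$ stays between $k$ and $k'$, with $\kappa(s)=k$ and $\kappa(T)=k'$. For $k\ne k'$ in $(k_1,k_2)$ there are arbitrarily late passages, and along them $\|u(t)-V_{\kappa(t)}\|_1\to0$.

Let $k_0\in(k_1,k_2)$ satisfy $\ell(V_{k_0})>0$. Take $k,k'$ close to $k_0$, and $x$ slightly less than $\ell(V_k)$. On a late passage from $k$ to $k'$, we have $u(s,x)>\beta$ and $w(t,x)>k_-=g(\beta)$. Hence $u(T,x)\ge\beta$, and $\ell(V_{k'})\ge x$. Exchanging $k$ and $k'$, we see that $\ell(V_k)$ is constant near $k_0$. By continuity it equals a constant $\ell>0$ on all of $[k_1,k_2]$.

Thus $J*V_k(\ell)=k$, and from now on we take $\kappa(t):=w(t,\ell)$. The map $k\mapsto V_k=h_\pm(J*V_k)$ is continuous in $L^\infty$. Fix a small compact interval $I$ around $k_0$, and $\eta,q_0>0$, such that
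\begin{equation}\label{margin}
g<\min I\ \text{ on }[\beta-\eta,\beta+\eta],\qquad g>\max I\ \text{ on }[\alpha-\eta,\alpha+\eta],
\end{equation}
and such that $g'\ge q_0$ on $[0,\alpha-\eta]\cup[\beta+\eta,1]$ and $g'\le-q_0$ on $[\alpha+\eta,\beta-\eta]$.

\emph{Step 2: the states are ordered.} We claim that, if $I$ is small, then for $k<k'$ in $I$ and any $R$,
\begin{equation}\label{harnack}
0\le V_{k'}-V_k\le C(k'-k)\ \text{ on }\R,\qquad V_{k'}-V_k\ge c_R(k'-k)\ \text{ on }[-R,R].
\end{equation}
The function $v=V_{k'}-V_k$ solves $J*v=\bar qv$, where $\bar q$ is uniformly close to $g'(V_{k_0})$. By Lemma \ref{lem:gap}, the form $\bar Q(\phi)=B(\phi,\phi)-\int\bar q\phi^2$ is negative definite on a hyperplane of the even functions. But
$$
\bar Q(a_1v_++a_2v_-)=(a_1+a_2)^2B(v_+,v_-)\ge0.
$$
So $v$ does not change sign, and $v\ge0$ because $z:=J*v$ satisfies $z(\ell)=k'-k$.

Outside a fixed interval $[-R_0,R_0]$ we have $\bar q\ge1+\mu/2$. Hence $\|v\|_\infty\le C\max_{[-R_0,R_0]}z$. Also $|z'|\le2J(0)\|v\|_\infty$. So $z\ge c\|v\|_\infty$ on an interval of fixed length that meets $[-R_0,R_0]$. Iterating $z\ge cJ*z$ gives $z\ge c_R\|v\|_\infty$ on $[-R,R]$. Since $k'-k=z(\ell)\le\|v\|_\infty$, \eqref{harnack} follows.

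\emph{Step 3: the interface sharpens exponentially fast.} Let $[s,T]$ be a late passage within $I$, and set
$$
\xi(t)=\sup\{x\ge0:u(t,x)\ge\beta+\eta\},\qquad\zeta(t)=\inf\{x\ge0:u(t,x)\le\alpha-\eta\}.
$$
Then $\xi\le\zeta$, and both are close to $\ell$. For $x$ near $\ell$, \eqref{margin} gives $\partial_tu\ge c$ when $|u-\beta|\le\eta$, and $\partial_tu\le-c$ when $|u-\alpha|\le\eta$. So $\xi$ is nondecreasing and $\zeta$ is nonincreasing. Moreover $-\partial_xw\ge c$ near $\ell$, by \eqref{slope} and because the $V_k$, $k\in I$, form a compact set of strictly decreasing functions.

Let $\xi(t)<x<y<\zeta(t)$. At both points, $u$ has remained in $[\alpha+\eta,\beta-\eta]$ during $[s,t-T_0]$, where $T_0=2\eta/c$. On this time interval, $D=u(\cdot,x)-u(\cdot,y)\in[0,1]$ satisfies $D'\ge c(y-x)+q_0D$. Therefore
\begin{equation}\label{squeeze}
\zeta(t)-\xi(t)\le Ce^{-q_0(t-s)}\quad\text{on }[s,T].
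\end{equation}

\emph{Step 4: the effect of a passage.} Fix $k<k'$ in the interior of $I$. We claim that $\xi(T)>\ell$ at the end of every sufficiently late passage from $k$ to $k'$.

Suppose that $\xi(T)\le\ell$. Let $\tilde u$ solve $\partial_t\tilde u=w-g(\tilde u)$ with $\tilde u(s)=V_k$. By \eqref{margin}, $\tilde u\ge\beta+\eta$ for $|x|<\ell$ and $\tilde u\le\alpha-\eta$ for $|x|>\ell$. Let $\tau=(s+t)/2$. Since $g'\ge q_0$ on the two outer branches,
$$
(u-\tilde u)_+(t,x)\le e^{-q_0(t-\tau)}\quad\text{if }|x|<\ell\text{ or }|x|>\max(\ell,\zeta(\tau)).
$$
The remaining set has measure at most $2(\zeta(\tau)-\xi(\tau))$. So, by \eqref{squeeze},
$$
\rho(t):=\|J*(u-\tilde u)_+(t)\|_\infty\le Ce^{-q_0(t-s)/2}.
$$
We also have $\rho(t)\le J(0)e^{C(t-s)}\|u(s)-V_k\|_1$. With $\lambda=\min(q_0,\mu)/4$, these two bounds give
$$
\rho(t)\le\varepsilon e^{-\lambda(t-s)},\quad\text{where }\varepsilon\to0\text{ as }s\to\infty.
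$$

Now $\partial_t\tilde u\le J*\tilde u-g(\tilde u)+\rho$. In the spirit of \cite{FM}, set
$$
\bar u=V_{j(t)}+e(t),\qquad e(t)=\frac{4\varepsilon}\mu e^{-\lambda(t-s)},\qquad j(t)=k+C_1\int_s^te.
$$
For small $\varepsilon$, $j(t)$ stays in $I$. By \eqref{harnack}, $\bar u$ is Lipschitz continuous in $t$. The residual $\partial_t\bar u-J*\bar u+g(\bar u)$ is at least $e'+\frac\mu2e\ge\rho$ outside a fixed interval $[-R,R]$. Inside, it is at least $(c_RC_1-\lambda-1)e$, which exceeds $\rho$ if $C_1$ is large. By comparison $\tilde u\le\bar u$, and so
$$
k'=w(T,\ell)\le J*\bar u(T,\ell)+\rho(T)\le k+C\varepsilon.
$$
This is impossible for late passages, and the claim is proved.

Symmetrically, $\zeta(T)<\ell$ at the end of every sufficiently late passage from $k'$ to $k$. For this, start $\tilde u$ from $V_{k'}$, estimate $(\tilde u-u)_+$, and use the sub-solution $V_{j(t)}-e(t)$ with $j(t)=k'-C_1\int_s^te$, extending $g$ linearly to negative values.

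\emph{Step 5: conclusion.} Let $T$ be the end of a late passage from $k$ to $k'$. By Step 4, $u(T,\ell)\ge\beta+\eta$. Let $T'$ be the first later time with $\kappa(T')=k$; it ends a passage from $k'$ to $k$. On $[T,T']$ we have $w(t,\ell)\ge k>g(\beta+\eta)$. Hence $u(T',\ell)\ge\beta+\eta$, and $\zeta(T')\ge\ell$. This contradicts Step 4.
\end{proof}

\subsection{The threshold}

\begin{proof}[Proof of Theorem \ref{th:thr}(ii) and (iii)]
Comparison with translates gives, for $L<L'$,
\begin{equation}\label{slide}
u_{L'}^\ep(t,x)\ge u_L^\ep\big(t,(|x|-(L'-L))_+\big).
\end{equation}
In particular, if $u_{L'}^\ep\to0$ in $L^1$, then $u_L^\ep\to0$ uniformly. So, by Theorem \ref{th:conv}, for $\Le<L<L'<\Lp$ the two solutions converge to ground states $V$ and $V'$. By \eqref{slide}, $V'\ge V^{-(L'-L)}$, so $V'\ne V$.

If $g$ is nondecreasing, this contradicts Theorem \ref{th:char}, and $\Le=\Lp$. By Lemmas \ref{lem:edge} and \ref{lem:prop}, this length is positive and the critical solution neither goes extinct nor propagates. So it converges to the ground state.

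Let $g$ be folded. Then $\ell(V')>0$, for otherwise $V$ and $V'$ would be two continuous ground states. As $L'$ is arbitrary in $(\Le,\Lp)$, also $\ell(V)>0$, and then $\ell(V')\ge\ell(V)+L'-L$. Let $k=\kappa(V)$, and suppose that $\kappa(V')\le k$. Then $V'$ is a super-solution for $g_k$, and $V^{-(L'-L)}$ is a sub-solution by Lemma \ref{lem:stretch}. The solution of the equation with $g_k$ starting from this sub-solution increases to a ground state different from $V$. This contradicts Theorem \ref{th:char}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cubic}(i)]
For $d$ near $d_0$, $g$ is folded. We have $g>0$ on $(0,1]$ if and only if $d>d_{\rm ext}$. When $k_+<1$, a direct computation gives
$$
d\,F_{k_+}(1)=\frac{1-2a}{12}-\frac34\Big(\frac{1-a+a^2}3-d\Big)^2,
$$
and $k_+\in\cK$ if and only if $d>d_{\rm pin}$. Hence $0<\Le$ and $\Lp<\infty$ for $d>d_0$. We now let $d\downarrow d_0$.

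If $d_{\rm pin}>d_{\rm ext}$, then $F_{k_+}(1)\to0$, and Lemma \ref{lem:wide} gives $\Lp\to\infty$. On the other hand $\Le$ stays bounded, because $E(\1_{(-L,L)})<0$ for some $L$ independent of $d$.

If $d_{\rm ext}\ge d_{\rm pin}$, then $k_-\to0$. The function $\beta\1_{(-L,L)}$ is a stationary sub-solution as soon as $\beta W(2L)\ge k_-$, so $\Le\to0$. The function equal to $1$ on $(-L,L)$ and to $a/2$ elsewhere is a stationary super-solution as soon as $2LJ(0)\le-f(a/2)$. So $\Lp$ stays away from $0$.
\end{proof}

\appendix

\section{Appendix: sharpness near $d=\frac14$}

We prove Corollary \ref{cor:cubic}(ii). The kernel $\frac12e^{-|x|}$ satisfies \eqref{K}, so by Theorem \ref{th:thr}(iii) it suffices to show that $\ell$ is nonincreasing on $\cK$. Let $a$ be small and $|d-\frac14|\le a^2$. From
$$
g(s)=a+d^{-1}(s-a)\big((s-\tfrac12)^2+d-\tfrac14\big)
$$
we see that $k_-=a+O(|d-\frac14|)$, and that $h_+=\frac12+O(\sqrt a)$ on $[k_-,3a]$. Hence $\varphi(s):=h_+(s)-s$ satisfies $\frac14\le\varphi\le1$ and $\varphi'\ge1$ on $(k_-,3a]$.

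Let $\ell(k)>0$; by Theorem \ref{th:list}, these levels form an initial segment of $\cK$. The function $w=J*U_k$ solves $w-w''=U_k$. Integrating on $(\ell(k),\infty)$, we find that $P:=-w'(\ell(k))>0$ satisfies
$$
P^2=2\int_0^k(s-h_-(s))\,ds.
$$
The integrand has the sign of $a-s$, and it equals $s(a-s)/d+O(a^3)$ for $s\le2a$. Hence $k<2a$, $P^2=O(a^3)$ and $PP'=O(a^2)$, where $P'=dP/dk$.

On $(0,\ell(k))$ we have $-w''=\varphi(w)$, so $w\le3a$. Using $y=-w'/P$ as a variable,
$$
\ell(k)=P\int_0^1\frac{dy}{\varphi(z)},\qquad\text{where }z=z(y,k)\text{ is given by }\int_k^z\varphi=\frac{P^2}2(1-y^2).
$$
From $\varphi(z)\partial_kz=\varphi(k)+PP'(1-y^2)$ we get $\partial_kz\ge\frac18$. Thus, for $k>k_-$,
$$
\ell'(k)\le4(P')_+-P/8.
$$
If $k\ge a$, then $P'\le0$. If $k_-<k<a$, then, as $d\to\frac14$ with $a$ fixed, $P'\to0$ uniformly while $P$ stays away from $0$. So $\ell'<0$ wherever $\ell>0$, provided $d$ is close enough to $\frac14$. \qed

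\end{document}
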